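\documentclass[preprint,12pt]{elsarticle}

\usepackage{amssymb,amsmath}
\usepackage{amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{example}{Example}
\newtheorem{conjecture}{Conjecture}
\newtheorem{remark}{Remark}

\begin{document}
\begin{frontmatter}

\title{Circle rotations and decompositions to palindromes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Frid's theorem that the prefixes of a Sturmian word cannot all be decomposed into a bounded number of palindromes. When the word is viewed as the coding of a rotation, a long palindrome acts almost as a fixed reflection of the circle. By compactness, the points reached with at most $Q$ palindromes have a countable closure, whereas the whole orbit is dense. The proof treats all slopes and intercepts at once and needs no numeration system. A combinatorial version of it gives a short proof of Rukavicka's extension of the theorem to all words which are not ultimately periodic.
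\end{abstract}

\end{frontmatter}

\section{Introduction}
Sturmian words have been known since the 1940 paper of Morse and Hedlund \cite{mh} to be the codings of irrational rotations of a circle. The standard example is the Fibonacci word, which codes the rotation by $(3-\sqrt5)/2$. Palindromes in such codings correspond to symmetries of the circle; see \cite{bblv} for this point of view, and \cite{lothaire2} for a survey of Sturmian words.

In this paper, we apply this correspondence to the {\it palindromic length} of a finite word, that is, the least number of palindromes whose concatenation is that word. The starting point is the following statement, proposed in 2013 by Frid, Puzynina and Zamboni \cite{fpz}.

\begin{conjecture}\label{c:main}
An infinite word whose factors have bounded palindromic length is ultimately periodic.
\end{conjecture}

Saarela \cite{saarela} showed that the palindromic length is bounded on the factors of an infinite word if and only if it is bounded on its prefixes. For words avoiding $k$th powers for some $k$, the conjecture was proved already in \cite{fpz}. By a theorem of Mignosi \cite{mignosi}, this includes the Sturmian words with a bounded directive sequence. Frid \cite{frid} completed the Sturmian case by proving that a characteristic word with an unbounded directive sequence has prefixes of arbitrarily large palindromic length. Her proof extends the Ostrowski numeration system, connects all representations of a number by rewriting rules, bounds the effect of these rules on a digit, and describes the representations of the ends of a palindrome. Later, Rukavicka \cite{ruk} proved the whole conjecture by a long counting argument based on nested periodic structures.

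Here we prove Frid's theorem with one lemma and one induction, each a paragraph long. The lemma says that the two ends of a long palindrome correspond to almost symmetric points of the circle. The induction shows that a bounded number of palindromes cannot bring us arbitrarily close to a point outside a certain countable set. The only fact about Sturmian words that we use is their description by rotations. Bounded and unbounded directive sequences are handled together, and the word need not be characteristic, so the results of \cite{fpz,mignosi,saarela} are not needed either.

Two recent preprints are close to this work. Khaziev and Kuptsov \cite[Lemma 4.1]{kk} prove the lemma for the Fibonacci word, in a quantitative form, and our proof of it is the same as theirs. They also treat short and long palindromes separately, and go on, with Diophantine estimates and a count of sign changes, to find the exact palindromic length of certain Fibonacci prefixes. Maity \cite{maity} proves the analogue of Conjecture~\ref{c:main} for decompositions into squares and letters, by an induction on the number of pieces which again separates long pieces from short ones. What we add in the Sturmian case is the countable closure argument, which works for every slope without any estimates.

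Section \ref{s:2} recalls the coding by a rotation. Section \ref{s:3} contains the lemma, and Section \ref{s:4} the main result (Theorem \ref{t:main}). Section \ref{s:5} is a supplement on which the main result does not depend: it adapts the induction, along the plan used in \cite{maity} for squares, to obtain a short proof of Conjecture \ref{c:main} in general.

\section{Notation and Sturmian rotations}\label{s:2}
As in \cite{frid}, the letters of an infinite word $w$ are $w[1],w[2],\ldots$, and $w(p..q]$ stands for $w[p+1]\cdots w[q]$. The empty word counts as a palindrome, so a concatenation of at most $k$ palindromes is also a concatenation of exactly $k$. We put
\[P_k=\{n\geq 0 : w(0..n] \mbox{ is a concatenation of } k \mbox{ palindromes}\}.\]
Thus $P_0=\{0\}$, and $q\in P_{k+1}$ if and only if $w(p..q]$ is a palindrome for some $p\in P_k$ with $p\leq q$.

An infinite word over $\{0,1\}$ is {\it Sturmian} if it has exactly $n+1$ factors of each length $n$. By the classical characterization \cite[Theorem 2.1.13]{lothaire2}, this holds if and only if there are an irrational $\alpha\in(0,1)$ and a real $\rho$ such that
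\begin{equation}\label{e:def}
w[n]=\lfloor n\alpha+\rho\rfloor-\lfloor (n-1)\alpha+\rho\rfloor \quad\mbox{for all } n\geq 1,
\end{equation}
or such that the same formula holds with ceilings instead of floors. Exchanging the two letters turns the second case into the first, with parameters $1-\alpha$ and $-\rho$. This does not affect palindromes, so we always assume \eqref{e:def}.

The {\it characteristic} words are those with $\rho=\alpha$. In particular, the word with directive sequence $(d_0,d_1,\ldots)$ studied in \cite{frid} is obtained for $\rho=\alpha=[0;1+d_0,d_1,d_2,\ldots]$, see \cite[Proposition 2.2.24]{lothaire2}.

Let $x_n\in[0,1)$ be the fractional part of $n\alpha+\rho$. Then \eqref{e:def} reads
\begin{equation}\label{e:step}
x_n-x_{n-1}=\alpha-w[n].
\end{equation}
We also regard $x_n$ as a point of the circle $\mathbb T=\mathbb R/\mathbb Z$. Since $\alpha$ is irrational, the sequence $(x_n)_{n\geq 0}$ is dense in $\mathbb T$.

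\section{Palindromes and their reflections}\label{s:3}
The next lemma states that reading a long palindrome moves a point $x$ of the circle close to $-x$ (compare \cite[Lemma 4.1]{kk}).

\begin{lemma}\label{l:refl}
For every $\varepsilon\in(0,1)$ there is an $L$ such that every palindrome $w(p..q]$ with $q-p\geq L$ satisfies $|x_p+x_q-1|<\varepsilon$.
\end{lemma}
\noindent {\sc Proof.} By density, we can choose $L$ such that the points $x_0,\ldots,x_L$ meet every open arc of length $\varepsilon$. For every $p$, the points $x_p,\ldots,x_{p+L}$ are a rotated copy of these and have the same property. Now let $w(p..q]$ be a palindrome with $q-p\geq L$. For $1\leq t\leq q-p$ we have $w[p+t]=w[q-t+1]$, and so $x_{p+t}-x_{p+t-1}=x_{q-t+1}-x_{q-t}$ by \eqref{e:step}. Therefore, as real numbers,
\[x_p+x_q=x_{p+t}+x_{q-t}\quad\mbox{for all } 0\leq t\leq q-p.\]
For some such $t$ we have $x_{p+t}<\varepsilon$, which gives $x_p+x_q<1+\varepsilon$. For some such $t$ we have $x_{p+t}>1-\varepsilon$, which gives $x_p+x_q>1-\varepsilon$. \hfill $\Box$

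\begin{example}
{\rm
The Fibonacci word $w=0100101001001\cdots$ has $\rho=\alpha=(3-\sqrt5)/2$. Along the palindrome $w(2..9]=0010100$, the points $x_2,\ldots,x_9$ are approximately
\[0.146,\ 0.528,\ 0.910,\ 0.292,\ 0.674,\ 0.056,\ 0.438,\ 0.820.\]
Any two symmetric terms of this list add up to $13\alpha-4\approx 0.966$.
}
\end{example}

\section{Decompositions to palindromes}\label{s:4}
We can now prove the main result. Theorem 3 of \cite{frid} is the case of a characteristic word with an unbounded directive sequence.

\begin{theorem}\label{t:main}
For every Sturmian word $w$ and every integer $Q>0$, some prefix of $w$ is not a concatenation of at most $Q$ palindromes.
\end{theorem}
\noindent {\sc Proof.} The set
\[G=\{\pm\rho+m\alpha : m\in\mathbb Z\}\subset\mathbb T\]
is countable and is preserved by the maps $x\mapsto x+\alpha$ and $x\mapsto -x$. We show by induction on $k$ that
\begin{equation}\label{e:claim}
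\mbox{the closure of } \{x_n : n\in P_k\} \mbox{ in } \mathbb T \mbox{ is contained in } G.
\end{equation}
For $k=0$, this closure is the single point $\rho$. Suppose that \eqref{e:claim} holds for $k$, and let $y=\lim_{j\to\infty} x_{q_j}$ with all $q_j\in P_{k+1}$. Choose $p_j\in P_k$ such that $w(p_j..q_j]$ is a palindrome. The circle is compact, so after passing to a subsequence we may assume that $x_{p_j}$ converges to a point $z$, and also that $q_j-p_j$ either equals a constant $\ell$ or tends to infinity. By the induction hypothesis, $z\in G$. In the first case $y=z+\ell\alpha$, and in the second case $y=-z$ by Lemma \ref{l:refl}. In both cases $y\in G$, which proves \eqref{e:claim} for $k+1$.

The closure of $\{x_n : n\geq 0\}$ is the whole circle, which is uncountable. So, by \eqref{e:claim}, some $n$ does not belong to $P_Q$. \hfill $\Box$

\begin{remark}
{\rm
Almost all prefixes have the required property. Indeed, the closure in \eqref{e:claim} is countable and compact, so it can be covered by finitely many arcs of arbitrarily small total length. Since $(x_n)$ is equidistributed, each $P_Q$ has density zero.
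}
\end{remark}

\begin{remark}
{\rm
For a characteristic word, the proof in \cite{frid} exhibits a suitable prefix. Lemma \ref{l:refl} can do this too, if we choose a threshold away from the lengths of the palindromes, as is done in \cite{kk}. Let $\rho=\alpha$, and write $\|x\|$ for the distance from $x$ to the nearest integer. Put $L_0=1$. For $i=0,\ldots,Q$, let
\[\delta_i=\min\{\|m\alpha-1/2\| : m\in\mathbb Z,\ |m|\leq QL_i+1\}>0,\]
and let $L_{i+1}>L_i$ be a length given by the lemma for $\varepsilon=\delta_i/(2Q)$. If $w(0..n]$ is cut into $Q$ palindromes, then one of the $Q+1$ intervals $[L_i,L_{i+1})$ contains none of their lengths. Starting from $x_0=\alpha$, each palindrome then either adds $\ell\alpha$ with $0\leq\ell<L_i$, or changes the sign up to an error less than $\delta_i/(2Q)$. So $x_n$ is within $\delta_i/2$ of some $m\alpha$ with $|m|\leq QL_i+1$, and $\|x_n-1/2\|\geq\delta_i/2\geq\delta_Q/2$. Hence every $n$ with $\|(n+1)\alpha-1/2\|<\delta_Q/2$ gives a prefix of palindromic length greater than $Q$.
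}
\end{remark}

\section{Decompositions in arbitrary words}\label{s:5}
The proof above shows that the points reached with $k$ palindromes form a nowhere dense set. This property can be expressed without the circle, which leads to a short proof of Conjecture \ref{c:main}.

\begin{theorem}[Rukavicka \cite{ruk}]\label{t:gen}
If there is a $Q$ such that every factor of an infinite word $w$ is a concatenation of $Q$ palindromes, then $w$ is ultimately periodic.
\end{theorem}

The plan is that of Maity's proof for squares \cite{maity}: pass to a recurrent suffix, find factors which force their neighbours, and extend factors by induction. The steps specific to palindromes are the use of the mirror image and the proof of Proposition \ref{p:force}, where increasing gaps replace Maity's counting argument.

Let $w$ satisfy the hypothesis of the theorem, and denote the reversal of a word $u$ by $\tilde u$. As observed by Bucci and Richomme \cite{br}, some suffix of $w$ has infinitely many palindromic prefixes: otherwise every $P_k$ would be finite, by induction on $k$. We replace $w$ by this suffix. If $u=w(i..j]$ and $w(0..n]$ is a palindrome with $n\geq i+j$, then $w(i..n-i]$ is a palindrome which starts with $u$ and ends with $\tilde u$. Since $n$ can be arbitrarily large, it follows that the set of factors is closed under reversal, that every factor is a suffix of a palindromic factor, and that $w$ is {\it recurrent}: every factor occurs infinitely often.

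We say that a factor $u$ {\it forces} $v$ if every occurrence of $u$ in $w$ is immediately followed by $v$.

\begin{proposition}\label{p:force}
If $uv$ is a factor of $w$, then some factor ending with $u$ forces $v$.
\end{proposition}
\noindent {\sc Proof.} First let $v=a$ be a letter, and suppose that the statement fails. Then every factor ending with $u$ can be continued by a letter other than $a$. So any factor can be extended to the right, letter by letter, to an arbitrarily long factor with no new occurrence of $ua$.

Let $z$ be a palindromic factor ending with $ua$. Starting from $z$, we alternate two operations: a long extension as above, which creates no new occurrence of $z$, and an extension up to the end of the first new occurrence of $z$, which is possible by recurrence. This gives factors $f$ with arbitrarily many occurrences of $z$, in which the distances between consecutive occurrences strictly increase. Inside a palindrome, the list of these distances reads the same in both directions, because $z=\tilde z$. Hence a palindromic factor of $f$ contains at most two occurrences of $z$. Now cut $f$ into $Q$ palindromes. Fewer than $|z|$ occurrences cross each cut, so $f$ contains at most $Q(|z|+2)$ occurrences of $z$, a contradiction.

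The general case follows by induction on $|v|$, the empty word being trivial. If $v=v'a$, then some factor $suv'$ forces $a$, and by the induction hypothesis some factor $s'su$ forces $v'$. This last factor forces $v$. \hfill $\Box$

\medskip
A {\it context} is a pair $(u,v)$ such that $uv$ is a factor of $w$. It {\it occurs at} $n\geq |u|$ if $w(n-|u|..n+|v|]=uv$, and it {\it avoids} a set $S$ of non-negative integers if it occurs at no element of $S$. Its {\it extensions} are the contexts of the form $(su,vt)$; they avoid every set that $(u,v)$ avoids. We call $S$ {\it thin} if every context has an extension avoiding $S$.

By successive extensions, a finite union of thin sets is thin. By recurrence, every context can be extended arbitrarily far to the left, and so $\{0\}$ is thin. Finally, if $S$ is thin, then so is $S+\ell$ for every $\ell\geq0$. To see it, extend a given context to one of the form $(u'u'',v)$ with $|u''|=\ell$. If $(su',u''vt)$ is an extension of $(u',u''v)$ avoiding $S$, then $(su'u'',vt)$ avoids $S+\ell$.

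\medskip
\noindent {\sc Proof of Theorem \ref{t:gen}.} Suppose that $w$ is not ultimately periodic. We show by induction that every $P_k$ is thin. This is a contradiction, since $P_Q$ contains all non-negative integers and so no context avoids it.

The set $P_0=\{0\}$ is thin. Let $P_k$ be thin, and let $(u,v)$ be a context. Its mirror image $(\tilde v,\tilde u)$ is also a context, and extending one of them amounts to extending the other. So we may assume that $(\tilde v,\tilde u)$ avoids $P_k$. Extending $u$ to the left by Proposition \ref{p:force}, we may also assume that $u$ forces $v$. Since the factors are closed under reversal, every occurrence $\tilde u=w(p..p+|u|]$ with $p\geq|v|$ is then preceded by $\tilde v$, and thus has $p\notin P_k$.

Take an occurrence $\tilde u=w(r..r+|u|]$ with $r\geq |v|$. As $w$ is not ultimately periodic, its suffixes are pairwise distinct. So for a large enough $L\geq|u|$, the word $y=w(r..r+L]$ differs from $w(p..p+L]$ for all $p<|v|$. Since $y$ starts with $\tilde u$, we conclude that
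\begin{equation}\label{e:y}
w(p..p+L]\neq y\quad\mbox{for all } p\in P_k.
\end{equation}

The factor $\tilde y$ ends with $u$, which forces $v$, so $(\tilde y,v)$ is a context extending $(u,v)$. Suppose that it occurs at some $q\in P_{k+1}$, and let $w(p..q]$ be a palindrome with $p\in P_k$. If $q-p\geq L$, this palindrome ends with $\tilde y$ and hence starts with $y$, contrary to \eqref{e:y}. So $q$ belongs to the thin set $\bigcup_{0\leq\ell<L}(P_k+\ell)$. An extension of $(\tilde y,v)$ which avoids this set therefore avoids $P_{k+1}$, and so $P_{k+1}$ is thin. \hfill $\Box$

\end{document}
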